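\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\crn}{\mathrm{cr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}

\title{Minimal Crossing Numbers of Simple Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the least possible crossing number of $k$ simple closed curves on a surface of genus 2 for $13\le k\le 24$. The minimiser is unique for $k=13,14,15$, but not for $k=16$. For all $k$ and all $g\ge2$, we determine the minimal crossing number of $k$ curves in genus $g$ up to an absolute constant factor. For fixed $g$, its order is $k^{2+\frac1{3g-3}}$.
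\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\crn(k;g)$ be the least total number of intersections among $k$ essential, pairwise non-homotopic simple closed curves on the closed orientable surface $\Sigma_g$. Jörg \cite{J} computed $\crn(k;2)$ for $k\le12$, ending with $\crn(12;2)=36$, and showed that the minimisers are unique for $4\le k\le12$. The same article gives $\crn(k;g)$ for $k\le5g-3$. For fixed $g$, it proves an upper bound of order $k^{2+\frac1{3g-3}}$, reports a lower bound of order $k^{2+\frac1{6g-6}}$ due to Hubard and Parlier, and leaves the true order open.

Later work has concentrated on large genus. Hubard and Parlier \cite{HP} proved a lower bound of order $\frac{k^2}{g}\log^2\frac kg$, which also holds for non-simple curves. Baader, Jörg and Parlier \cite{BJP} showed that simple curves attain this order when $k=\lfloor g^{1+\alpha}\rfloor$, and Baik \cite{Baik} improved their constant. Systems with average intersection number at most one are treated in \cite{BJK}.

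Our first result doubles the range of the main theorem of \cite{J}.

\begin{thm}\label{thm:exact}
For $13\le k\le24$ we have $\crn(k;2)=U_k$, where
\[
\begin{array}{c|cccccccccccc}
k&13&14&15&16&17&18&19&20&21&22&23&24\\\hline
U_k&46&56&66&80&94&110&127&145&164&184&206&228
\end{array}
\]
In this range, no minimal system contains a separating curve. For $k=13,14,15$, the minimal system is unique up to homeomorphism and isotopy, and it contains the minimal system of $k-1$ curves. For $k=16$, it is not unique.
\end{thm}

Our second result covers any number of curves in any genus $g\ge2$, at the price of a constant factor. The values it omits are $\crn(k;g)=\max\{0,k-3g+3\}$ for $k\le4g-3$, which are given in \cite{J}.

\begin{thm}\label{thm:growth}
There are absolute constants $c,C>0$ such that for all $g\ge2$ and $k\ge4g-3$,
\[
c\le\frac{\crn(k;g)}{g\,k^2\left((k/g)^{\frac1{6g-6}}-1\right)^2}\le C .
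\]
Equivalently, up to absolute constant factors, $\crn(k;g)$ equals $\frac{k^2}{g}\log^2\frac kg$ for $k\le2^gg$, and $g\,k^{2+\frac1{3g-3}}$ for $k\ge2^gg$.
\end{thm}

Thus Jörg's upper bound has the correct exponent, and the limit in Question~3 of \cite{J} has the proposed value. We also obtain the order of growth of the largest system of curves meeting pairwise at most $K$ times (Corollary~\ref{cor:systems}).

For Theorem~\ref{thm:exact} we pass to arcs on a sphere with six marked points, as Malestein, Rivin and Theran do in \cite{MRT}. Deleting heavily crossed arcs is the method of \cite{PT,PRTT}. The role of pentagons and hexagons in dense drawings is known from those papers and from \cite{BK}; here we must also control the degrees. The values for $k=23,24$ use a theorem of Ábrego et al.\ \cite{ADFLS}. Our treatment of separating curves refines that of \cite{J}.

For Theorem~\ref{thm:growth} we follow \cite{HP} in choosing a conformal structure in which the curves are short on average. The main new step is a count of short simple curves which has the exact exponent $6g-6$ and is uniform in both the genus and the conformal structure. It combines the index count for train tracks \cite{PH} with a weighting of thin annuli modelled on Minsky's extremal length estimates \cite{Min}.

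Sections~\ref{sec:prelim}--\ref{sec:genus2} prove Theorem~\ref{thm:exact}. Sections~\ref{sec:higher} and~\ref{sec:growth}, which are independent of them, prove Theorem~\ref{thm:growth}.

\section{Crossing numbers of curves and arcs}\label{sec:prelim}

A \emph{curve} is an essential simple closed curve. A \emph{system} is a finite set $\Gamma$ of pairwise non-homotopic curves, and $\crn(\Gamma)$ is the sum of the geometric intersection numbers over its unordered pairs. A system of $k$ curves in $\Sigma_g$ is \emph{minimal} if $\crn(\Gamma)=\crn(k;g)$. Homeomorphisms may reverse orientation.

We recall the standard description of curves in genus 2 \cite{BH,HS,MRT}. For any hyperbolic metric on $\Sigma_2$, the hyperelliptic involution preserves every simple closed geodesic. The quotient is a sphere with six marked points, the images of the Weierstrass points. By an \emph{arc} on this sphere we mean a simple arc that joins two different marked points and avoids the others. Taking preimages is a bijection from isotopy classes of arcs to isotopy classes of non-separating curves. It respects minimal position, and the homeomorphisms of $\Sigma_2$ are, up to isotopy, the lifts of those of the marked sphere.

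Let $\A$ be a system of $a$ pairwise non-isotopic arcs, drawn in minimal position without triple points. Let $X$ be its number of interior crossings and $d_1,\dots,d_6$ the degrees of the marked points. A common endpoint lifts to one intersection point and a crossing lifts to two. Hence the corresponding curves have crossing number
\begin{equation}\label{eq:arcs}
\crn(\A)=\sum_{v=1}^6\binom{d_v}2+2X .
\end{equation}
The sum is smallest exactly when the degrees differ by at most one. Its minimum $Q_a$ is
\[
\begin{array}{c|cccccccccccc}
a&13&14&15&16&17&18&19&20&21&22&23&24\\\hline
Q_a&44&52&60&70&80&90&102&114&126&140&154&168
\end{array}
\]

\section{Counting crossings of arcs}\label{sec:arcs}

Call $\A$ \emph{$\ell$-planar} if each of its arcs carries at most $\ell$ crossings. A system without crossings has at most 12 arcs. Deleting crossed arcs one at a time therefore gives
\begin{equation}\label{eq:trivial}
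X\ge a-12,\qquad\text{with equality only if $\A$ is 1-planar.}
\end{equation}

Extend the uncrossed arcs of $\A$ to a maximal family $\U$ of disjoint, essential, pairwise non-isotopic simple arcs that cross nothing in $\A$. Members of $\U$ are allowed to be loops. Remove the marked points and cut along $\U$. Consider a resulting \emph{piece} with $s$ sides and Euler characteristic $\chi$, containing $n$ crossed arcs and $x$ crossings. Define its \emph{area} $w$ and \emph{excess} $e$ by
\[
w=s-2\chi,\qquad e=n-s+3\chi .
\]
If the arcs are realised as geodesics in a cusped hyperbolic metric, the piece has hyperbolic area $\pi w$. So $w\ge1$ and $\sum w=8$. Since $\sum s=2|\U|$, we get $\sum\chi=|\U|-4$, and hence
\begin{equation}\label{eq:excess}
a\le\sum n+|\U|=12+\sum e,\qquad\text{with equality if and only if $\U\subset\A$.}
\end{equation}

A quadrant at a crossing is \emph{free} if both half-arcs bounding it reach a marked point without passing another crossing. By minimal position, these half-arcs form an essential simple arc. It can be pushed off $\A$, so it is parallel to a member of $\U$. The quadrant thus lies in a triangle bounded by the two half-arcs and one side of the piece. Consequently,
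\begin{equation}\label{eq:free}
\text{a piece with $s$ sides contains at most $s$ free quadrants.}
\end{equation}

A \emph{kite} is a quadrilateral together with both its diagonals.

\begin{defi}
A \emph{base} is a system of 18 arcs of the following form. Seven uncrossed arcs, the \emph{skeleton}, cut the sphere into a kite $K$, a pentagon $\Pi$ with all diagonals but one, and a pentagon $\Pi'$ with all five diagonals. The missing diagonal of $\Pi$ is denoted $\delta$.
\end{defi}

A base has $1+3+5=9$ crossings.

\begin{lem}\label{lem:2planar}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $a=16$ and $X=4$, then all degrees are even.
\item If $a=17$, then $X\ge7$.
\item If $a=18$ and $X\le9$, then $\A$ is a base.
\item If $a\ge19$ and $\A$ is 2-planar, then $\A$ is a base together with $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\A$ is 2-planar. In a given piece, form the multigraph whose vertices are the crossed arcs and whose edges are the crossings. Its components are paths and cycles. If there are $p$ paths, then $x=n-p$. A crossing of two arcs that carry $i$ and $j$ crossings has $(3-i)(3-j)$ free quadrants. So a cycle supplies as many free quadrants as it has arcs, and a path supplies at least one more. By \eqref{eq:free}, $s\ge n+p$, that is, $e\le3\chi-p$.

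A piece with $e>0$ is therefore a polygon with $e\le3$. It has $w\ge2$, and if $w=2$ it is a kite and $e=1$. Moreover $x\ge2e-1$. This is clear for $e=1$. For $e\ge2$ we have $s\ge5$, so $x=(s-3+e)-p\ge(2+e)-(3-e)$.

Let $P$ be the number of pieces with $e>0$ and let $E$ be their total excess. Then
\[
E\ge a-12,\qquad X\ge2E-P .
\]
As the total area is 8, we have $P\le4$. If $P=4$, the pieces are four kites and $E=4$. If $P=3$ and $E\ge6$, the areas are $2,3,3$ and $E\le7$. If $P\le2$, then $E\le6$.

(i) By \eqref{eq:trivial}, $\A$ is 1-planar. The inequalities force $P=4$, and \eqref{eq:excess} gives $\U\subset\A$. Sides and diagonals of kites then alternate around each marked point.

(ii) If $X\le6$, then $\A$ is 2-planar, because any 16 arcs have at least 4 crossings. But $E\ge5$ and $P\le3$ give $X\ge7$.

(iii) By (ii), $\A$ is 2-planar. The inequalities force $E=6$ and $P=3$. So the areas are $2,3,3$, the excesses are $1,2,3$, and $\U\subset\A$.

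(iv) Here $E=7$. The areas are $2,3,3$, the excesses are $1,3,3$, and $\U\subset\A$.
\end{proof}

\begin{lem}\label{lem:base}
Suppose that $\A$ contains a base.
\begin{enumerate}[label=(\roman*)]
\item If $a=18$, then $\crn(\A)\ge110$.
\item If $\delta\in\A$, then $X\ge4a-65$ and $\crn(\A)\ge128+18(a-19)$.
\item If $\delta\notin\A$, then $X\ge3a-45$. Equality implies that $a\le21$ and that some marked point has degree at most 5.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\A$ has no loops, $\Pi'$ has five different corners and $K$ has four. The sixth marked point $b$ and two further skeleton arcs lie outside the 5-cycle $\partial\Pi'$. There are two possibilities.
\begin{enumerate}[label=(\Roman*)]
\item Both arcs end at $b$. We can label the marked points so that
\[
K=(p,b,q,c),\qquad\Pi=(p,b,q,y,z),\qquad\Pi'=(p,c,q,y,z).
\]
The base together with $\delta$ has degrees $8,8,6,6,5,5$, the last two at $b$ and $c$.
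\item One arc joins $b$ to a point $u$, and the other is a chord of the 5-cycle. The face containing $b$ has $u$ as a corner twice. So this face is $\Pi$, and $\delta$ is a loop. The chord is the only side shared by $K$ and $\Pi$, and $b$ has degree 3 in the base.
\end{enumerate}

(i) Either two degrees are at most 5 or one degree is 3. So $\sum\binom{d_v}2\ge92$, while $X=9$.

For (ii) and (iii), consider an arc $\alpha\ne\delta$ outside the base. It crosses the skeleton, which cuts it into segments. Each of the two end segments joins a corner of a face to a side not incident with that corner. Every other segment joins two different sides. Each segment crosses at least one diagonal in $K$, or at least two of the five diagonals of a pentagon. Hence $\alpha$ crosses the base at least three times.

Call $\alpha$ \emph{cheap} if it crosses the base exactly three times. It then consists of two segments, each lying in $K$ or $\Pi$. At least one lies in $\Pi$, because $K$ is not adjacent to itself. A segment of a cheap arc in $\Pi$ cuts off a single corner, this corner is an end of $\delta$, and the segment crosses $\delta$. Since the ends of $\delta$ are not adjacent corners, each side of $\Pi$ receives at most one such segment, up to isotopy.

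(ii) We are in case (I). The base together with $\delta$ has 11 crossings and crossing number $106+22=128$. Every further arc crosses it at least four times and has both endpoints at points of degree at least 5. Each such arc therefore adds at least $8+10$ to the crossing number.

(iii) We have $X\ge9+3(a-18)$. In case of equality, the arcs outside the base are cheap and pairwise disjoint.

In case (I), a cheap arc crosses $bp$ or $bq$, so it does not end at $b$, and $d_b\le5$. It is determined by its segment in $K$, for which there are four choices. Two of these cross, namely the one from $p$ to the side $bq$ and the one from $q$ to the side $bp$. So $a-18\le3$.

In case (II), at most two cheap arcs cross the chord. At most one crosses $ub$, and it does not end at $b$. Again $d_b\le5$ and $a-18\le3$.
\end{proof}

The next lemma uses the following result of \cite{ADFLS}: \emph{a set of diagonals of a convex $s$-gon in which each diagonal is crossed at most three times has at most $\frac94(s-3)+\frac54$ elements.}

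\begin{lem}\label{lem:3planar}
If $\A$ is 3-planar, then $a\le22$.
\end{lem}

\begin{proof}
By \eqref{eq:excess}, it suffices to show that $e\le\frac54w$ for each piece. For polygons, this is the result just quoted.

Now let $\chi\le0$. Each crossed arc has two terminal segments, running from a marked point to the nearest crossing. If the two arcs through a crossing have $i$ and $j$ terminal segments there, the crossing has $ij$ free quadrants. A crossing with $ij=0$ is the middle crossing of an arc with three crossings. It has at most one terminal segment, or two if the other arc is crossed only once. So at most $n$ of the $2n$ terminal segments end at crossings with $ij=0$. At every other crossing, $ij\ge(i+j)/2$. Now \eqref{eq:free} gives $s\ge n/2$, and so $e\le s+3\chi\le w$.
\end{proof}

\begin{prop}\label{prop:arcs}
For $13\le a\le24$, every system $\A$ of $a$ arcs satisfies $\crn(\A)\ge U_a$.
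\end{prop}

\begin{proof}
For $a\le15$, combine \eqref{eq:arcs} and \eqref{eq:trivial}. For $a=16$, either $X\ge5$ and $\crn(\A)\ge70+10$, or $X=4$, the degrees are even, and $\crn(\A)\ge72+8$. For $a=17$, we get $80+14$.

Let $18\le a\le22$. If $X\ge3a-44$, then $\crn(\A)$ is at least $110$, $128$, $146$, $164$, $184$ respectively.

Suppose instead that $X\le3a-45$. As long as more than 18 arcs remain and one of them has at least three crossings, delete it. This preserves the inequality. Lemma~\ref{lem:2planar}~(iii) or (iv) applies to what is left, so $\A$ contains a base. We now use Lemma~\ref{lem:base}, whose part (i) settles $a=18$. If $\delta\in\A$, then $a\le20$, and $\crn(\A)\ge128$ or $146$ for $a=19$ or $20$. If $\delta\notin\A$, then $X=3a-45$, $a\le21$, and some degree is at most 5. For $a=19,20,21$, the last condition gives $\sum\binom{d_v}2\ge103,115,129$. Hence $\crn(\A)\ge127,145,165$.

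This also shows that $X\ge22$ whenever $a=22$. By Lemma~\ref{lem:3planar}, a system of more than 22 arcs has an arc with at least four crossings. So $X\ge26$ for $a=23$ and $X\ge30$ for $a=24$. This gives $154+52$ and $168+60$.
\end{proof}

\section{Genus 1}\label{sec:genus1}

To rule out separating curves in genus 2, we need two estimates on the torus. Curves on the torus are primitive vectors of $\mathbb Z^2$ up to sign, and $i(\gamma,\gamma')=|\det(\gamma,\gamma')|$. Put $t_0=t_1=0$, and let $t_n-t_{n-1}$ be the sum of the first $n-1$ terms of $1,1,2,3,3,4,5,5,6,\dots$. Thus
\[
t_2,\dots,t_{12}=1,\ 3,\ 7,\ 14,\ 24,\ 38,\ 57,\ 81,\ 111,\ 148,\ 192 .
\]

\begin{lem}\label{lem:torus}
We have $\crn(n;1)\ge t_n$.
\end{lem}

\begin{proof}
Let $\gamma$ be a vector of greatest Euclidean length in the system. For $j\ge1$, the lattice points $\gamma'$ with $\det(\gamma,\gamma')=j$ lie on a line, and consecutive ones differ by $\gamma$. The line misses the origin, so at most two of them have length at most $|\gamma|$. If $j$ is even, one of any two consecutive points is divisible by 2. Hence at most two curves of the system meet $\gamma$ exactly $j$ times, and at most one does if $j$ is even. Delete $\gamma$ and use induction.
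\end{proof}

Define $\varphi_n(m)$ by the following table.
\[
\begin{array}{c|cccccccccccc}
m&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
n\le3&0&0&0&0&1&2&3&5&7&9&12&15\\
n=4&0&0&0&1&2&3&5&7&9&12&15&18\\
n=5&0&0&1&2&3&5&7&9&12&15&18&22\\
n\ge6&0&0&1&3&5&7&9&12&15&18&22&26
\end{array}
\]

\begin{lem}\label{lem:slopes}
Let $\Delta$ be a system of $n$ curves on the torus, and let $\sigma_1,\sigma_2,\sigma_3$ be any three different curves. Put $c_v=\sum_{\gamma\in\Delta}i(\sigma_v,\gamma)-(n-1)$. Then $c_v\ge0$, and for integers $m_v\ge0$ with $m_1+m_2+m_3=m\le11$,
\[
\sum_{v=1}^3\left(m_vc_v+\binom{m_v}2\right)\ge\varphi_n(m).
\]
\end{lem}

\begin{proof}
Assume $c_1\le c_2\le c_3$. Different curves intersect, so $c_1\ge0$. If $n=4$ and $c_3=0$, the four curves of $\Delta$ would meet pairwise exactly once, contrary to $t_4=7$.

The integer vectors $(\det(\sigma_1,\gamma),\det(\sigma_2,\gamma))$, $\gamma\in\Delta$, are pairwise non-proportional. At most two have $\ell^1$-norm 1, and at most four have $\ell^1$-norm at most 2. For $n\ge4$, their norms thus add up to at least $3n-6$, which means $c_1+c_2\ge n-4$.

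So $(c_1,c_2,c_3)$ dominates $(0,0,1)$ if $n=4$, and $(0,1,1)$ if $n=5$. It dominates $(1,1,1)$ or $(0,2,2)$ if $n\ge6$. For given $c_v$, the minimum of the left-hand side is the sum of the $m$ smallest numbers among $c_v,c_v+1,c_v+2,\dots$, $v=1,2,3$. This gives the table.
\end{proof}

\section{Genus 2}\label{sec:genus2}

\subsection{Systems of 13 to 24 curves}

We describe systems of arcs which show that $\crn(k;2)\le U_k$.

\emph{$k=13,14,15$.} Start with the 12 edges of the octahedron. Each edge $\varepsilon$ is crossed by a \emph{flip}, the other diagonal of the two faces adjacent to $\varepsilon$. A flip joins antipodal vertices and corresponds to an edge of the dual cube. Add the flips given by one, two or three pairwise skew edges of the cube.

\emph{$k=16,17,18$.} For $k=18$, take the base of type (I) with $\delta=pq$. Delete the diagonal $pq$ of $\Pi'$ for $k=17$, and then the diagonal $py$ of $\Pi$ for $k=16$.

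\emph{$k=19,20$.} To the same base, add the cheap arc from $c$ across $bq$ to $y$. Then add the cheap arc from $c$ across $bp$ to $z$. These two arcs are disjoint.

\emph{$k=21,\dots,24$.} Join the marked points in a 6-cycle $123456$ and draw all nine diagonals on both sides, giving 24 arcs. Delete in turn the diagonal $14$ in front, $25$ at the back, and $36$ in front.

The degrees (with multiplicities as exponents) and the numbers of crossings are as follows.
\[
\begin{array}{c|cccccc}
k&13&14&15&16&17&18\\\hline
\text{degrees}&5^24^4&5^44^2&5^6&6^25^4&6^45^2&7^26^25^2\\
X&1&2&3&5&7&9\\\hline\hline
k&19&20&21&22&23&24\\\hline
\text{degrees}&7^36^25^1&7^55^1&7^6&8^27^4&8^47^2&8^6\\
X&12&15&19&22&26&30
\end{array}
\]
In each case \eqref{eq:arcs} gives $U_k$.

\subsection{Separating curves}

\begin{prop}\label{prop:values}
For $13\le k\le24$, a minimal system of $k$ curves in $\Sigma_2$ has no separating curve, and $\crn(k;2)=U_k$.
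\end{prop}

\begin{proof}
We use induction on $k$, starting from $\crn(12;2)=U_{12}:=36$ \cite{J}. By Proposition~\ref{prop:arcs} and the examples above, it suffices to prove the first claim.

Suppose that a minimal system $\Gamma$ contains a separating curve $\zeta$. Realise all curves as geodesics. Let the one-holed tori $Y_1,Y_2$ bounded by $\zeta$ contain $n_1,n_2$ of the other curves, and put $N=n_1+n_2$. The remaining $m=k-1-N$ curves cross $\zeta$, each at least twice. Deleting $\zeta$ shows that
\[
m\le M_k:=\lfloor(U_k-U_{k-1})/2\rfloor .
\]
In particular $N\ge7$, and $N\ge11$ if $m\ge10$.

An essential arc in $Y_i$ is disjoint from a unique non-peripheral curve $\sigma\subset Y_i$, and it meets every curve $\gamma\subset Y_i$ at least $i(\sigma,\gamma)$ times. It therefore meets the $n_i$ curves inside $Y_i$ at least $n_i-1$ times. A curve that crosses $\zeta$ in $2j$ points has $j$ arcs in each $Y_i$. So it meets $\zeta$ and the $N$ inner curves at least $2j+j(N-2)=jN$ times.

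Let $m'$ be the number of curves with $j=1$. The arc of such a curve in $Y_i$ is invariant under the involution, so it passes through one of the three Weierstrass points $v\in Y_i$. The associated curve $\sigma$ misses $v$ and passes through the other two. Hence different points $v$ give different curves $\sigma$. Two curves through the same point $v$ cross there.

For each $v$, let $\sigma_v$ be a curve of $Y_i$ missing $v$ which has the fewest intersections with the inner curves. Let $m_v$ be the number of our $m'$ arcs that pass through $v$. Lemmas~\ref{lem:torus} and~\ref{lem:slopes}, applied in both tori, give
\[
\crn(\Gamma)\ge t_{n_1}+t_{n_2}+mN+(m-m')N+\varphi_{n_1}(m')+\varphi_{n_2}(m').
\]
Up to $m$, the increments of each $\varphi_n$ are at most $N/2$. So the inequality remains true with $m'$ replaced by $m$. The tables show that $n\mapsto t_n+\varphi_n(m)$ is convex. Therefore
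\[
\crn(\Gamma)\ge B(k,m):=mN+t_{\lfloor N/2\rfloor}+t_{\lceil N/2\rceil}+\varphi_{\lfloor N/2\rfloor}(m)+\varphi_{\lceil N/2\rceil}(m).
\]
Evaluating this for $0\le m\le M_k$ yields
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccccccc}
k&13&14&15&16&17&18&19&20&21&22&23&24\\\hline
M_k&5&5&5&7&7&8&8&9&9&10&11&11\\
\min_mB&48&60&74&84&100&114&132&148&170&188&207&232
\end{array}
\]
The minimum is attained at $m=0$ for $k=13$ and at $m=M_k$ otherwise. It always exceeds $U_k$, a contradiction.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
For $k=13,14,15$, every minimal system is equivalent to the octahedron with $k-12$ pairwise skew flips, and these systems form a single equivalence class. For $k=16$, there are at least two inequivalent minimal systems.
\end{prop}

\begin{proof}
Let $13\le k\le15$. A minimal system consists of arcs, its degrees are 4 or 5, and $X=k-12$. By \eqref{eq:trivial} it is 1-planar, so each crossing is the centre of a kite. Deleting one diagonal from each kite leaves a triangulation with 12 arcs. In particular, the sides of the kites belong to the system, and each kite has four different corners.

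$k=13$: The degrees of the triangulation lie between 3 and 5. Suppose that two of its arcs join the same points $u,v$. If one of the discs they bound contained a single marked point, that point would have degree at most 2. So each disc contains two marked points and five arcs, at least four of which end at $u$ or $v$. Then $d_u+d_v\ge12$, which is impossible.

The triangulation is thus simplicial. On six vertices there are two such triangulations: the octahedron, and one with degrees $5,5,4,4,3,3$. In the second case, the deleted arc joins the two vertices of degree 3. It crosses the edge between their common neighbours, which have degree 5. Deleting that edge instead leaves the octahedron.

$k=14$: We claim that some crossed arc joins two points of degree 5. Otherwise the two points $p,q$ of degree 4 are adjacent corners of both kites. At each of $p$ and $q$, the two kites then share both sides. So they share a path $r,p,q,r'$, and their fourth sides are different arcs from $r$ to $r'$. The kites already account for five arcs at $r$ and five at $r'$. No arc can then connect the last two marked points to the rest, a contradiction.

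For $k=14$ and $15$, we may thus delete a crossed arc between points of degree 5. This lowers the crossing number by 10 and leaves a minimal system. By induction, our system is the octahedron with flips in disjoint pairs of faces. The flips join different antipodal pairs, since the degrees are at most 5. They therefore correspond to pairwise skew edges of the cube. The symmetry group of the cube is transitive on edges and on skew pairs, and a skew pair extends to a skew triple in exactly one way.

$k=16$: Take a 4-cycle. Join a point inside it to two opposite vertices and a point outside it to the other two. Add both diagonals in each of the four faces. The degrees are $6^44^2$ and $X=4$, so the crossing number is 80. Our earlier example has degrees $6^25^4$.
\end{proof}

Theorem~\ref{thm:exact} follows from Propositions~\ref{prop:values} and~\ref{prop:unique}.

\section{Counting curves in higher genus}\label{sec:higher}

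From now on $g\ge2$ is arbitrary and $d=6g-6$. We introduce a combinatorial length, show that few curves are short for it, and then adapt it to a given system.

\begin{defi}
A \emph{$D$-frame} on $\Sigma_g$ consists of the following.
\begin{enumerate}[label=(\roman*)]
\item Disjoint closed annuli $A_1,\dots,A_r$, $r\ge0$, whose cores form a system of curves, together with weights $h_i\ge1$. We write $S$ for the closure of their complement.
\item A graph $G\subset S$ containing $\partial S$ which cuts $S$ into at most $Dg$ polygons with at most $D$ sides each. At most $D$ ends of edges are attached to each circle of $\partial S$.
\item For each $i$, a \emph{seam} $\beta_i$, that is, an arc across $A_i$ joining two vertices of $G$.
\end{enumerate}
For a curve $c$ in general position, let $m_i$ be the number of components of $c\cap A_i$ that join the two boundary circles, and put
\[
\|c\|=\#(c\cap G)+\sum_i\left(h_im_i+\frac{\#(c\cap\beta_i)}{h_i}\right).
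\]
\end{defi}

Every component of $S$ has negative Euler characteristic, and $\chi(S)=2-2g$.

\begin{prop}\label{prop:count}
For any $D$-frame and $L\ge0$, at most $\bigl(C(1+L/g)\bigr)^d$ isotopy classes contain a curve with $\|c\|\le L$. The constant $C$ depends only on $D$.
\end{prop}

\begin{proof}
First remove innermost bigons between $c$ and $\partial S$. Each removal lowers $\#(c\cap\partial S)$ by two and increases no $m_i$. It creates at most $D$ new crossings with $G$, or one with a seam. So we may assume that there are no bigons and that $\|c\|\le L_1:=(D+1)L$.

Discard the at most $3g-3$ cores. Then $c\cap A_i$ consists of $m_i$ arcs across $A_i$, and $c\cap S$ is either $c$ itself or a union of essential arcs. The \emph{shadow} of $c$ is the isotopy class of $c\cap S$ in $S$, with endpoints allowed to slide along $\partial S$. Fix the vector $(m_i)$, and let $j$ be its number of non-zero entries.

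\medskip\noindent\emph{Step 1. There are at most $2^{D^3g}(L_1+d)^{d-2j}/(d-2j)!$ shadows.}

Consider the representatives of a shadow that meet $G$ least often. Their segments in each polygon join different sides. Such a representative is determined by the vector $x$ which lists, for each pair of sides of each polygon, the number of segments joining them. Choose the representative for which $x$ is lexicographically smallest. The entries of $x$ have sum at most $L_1$, and there are at most $2^{D^3g}$ possible supports. Fix one.

The support defines a graph $\tau$. It has $E$ branches, one for each non-zero entry of $x$. It has $V$ vertices for the interior edges of $G$ that are crossed, and $2j$ vertices for the circles of $\partial S$ that are met. The vector $x$ satisfies one linear equation at each vertex. At an interior edge, the sums on the two sides agree. At a boundary circle, the sum is the corresponding $m_i$. We claim that the solutions with this support lie in an affine space of dimension at most $d-2j$. Then $x$ is determined by at most $d-2j$ of its entries, and Step~1 follows.

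The parallel segments belonging to one branch span a band. Let $W$ be the union of these bands, the intervals between the outermost crossings on each interior edge, and the $2j$ boundary circles. Thus $\chi(W)=V-E$. The frontier of a component $R$ of $S\setminus W$ consists of subarcs of the representative and of \emph{cusps}. A cusp is an interval between two consecutive bands, either on one side of an interior edge or on $\partial S$. Let $\kappa(R)$ be the number of cusps of $R$. Then $\sum\kappa(R)=2(E-V)$ and $\sum\chi(R)=2-2g+E-V$. Hence
\begin{equation}\label{eq:index}
E-V=d-\sum_R\bigl(\kappa(R)-3\chi(R)\bigr).
\end{equation}

Next we show that every disc $R$ has at least three cusps. A disc without cusps would make the curve trivial. A disc with one cusp would give an inessential arc or allow us to remove crossings with $G$. Suppose that $R$ has two cusps, and sides $\alpha,\alpha'$. Write $[\alpha]$ for the vector counting the segments of $\alpha$. We can push $\alpha$ across $R$ until it runs next to $\alpha'$, or do the reverse. This gives two representatives with vectors $x\pm([\alpha']-[\alpha])$. The number of crossings with $G$ is linear in the vector, so both are minimal. Our lexicographic choice now forces $[\alpha]=[\alpha']$. So every band that borders $R$ does so along both of its long sides. Going round the vertices of $\tau$, we see that this holds for all bands in one component of $W$. That component together with $R$ is a component of $S$ with Euler characteristic $1-\kappa(R)/2=0$, which is impossible. In particular, all summands in \eqref{eq:index} are non-negative.

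Each branch has two ends, so each component of $\tau$ carries at most one linear dependence among the left-hand sides of the equations. A dependence orients the branches of that component. They then traverse each interior edge in a single direction, and at each boundary circle they are all incoming or all outgoing. If $o$ components carry a dependence, the solution space has dimension $E-V-2j+o$.

If some component has no cusp, then $j=0$, $\tau$ is a circle, and the dimension is 1. Otherwise, for each of the $o$ components, choose a boundary cycle of a region adjacent to it that contains a cusp. The orientation reverses exactly at cusps, so this cycle has an even number of them. A disc bounded by a chosen cycle has at least four cusps and contributes at least 1 to the sum in \eqref{eq:index}. Any other region contributes at least 2 for each chosen cycle on its boundary. So the sum is at least $o$, and the claim follows.

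\medskip\noindent\emph{Step 2. Each shadow comes from at most $(26L_1+j)^j\prod_{m_i>0}h_i\big/j!$ classes.}

Fix a curve $c_0$ with this shadow and $\|c_0\|\le L_1$, and let $c$ be another. Extend to $\Sigma_g$ an isotopy of $S$ that carries $c\cap S$ to $c_0\cap S$. Orient the arcs in each $A_i$ in the same direction. After the isotopy, the curve is determined by the algebraic intersection numbers $\theta_i$ of these arcs with the seams, for $m_i>0$. The isotopy changes $\theta_i$ by the signed number of times that endpoints pass an end of $\beta_i$. We now bound this number.

For each circle of $\partial S$, choose an essential simple arc $\eta\subset S$ which starts on it and follows each edge of $G$ at most twice. One can follow a simple path in $G$ to another boundary circle. If the component has no other boundary circle, one can go to a non-separating cycle of $G$, round it, and back.

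Let $\alpha$ be an arc of $c\cap S$ with an endpoint on this circle, and let $\alpha_0$ be its image under the isotopy. Suppose that the endpoint passes the end of the seam $u$ times, counted with sign. In the universal cover, corresponding lifts of $\alpha$ and $\alpha_0$ join the same two boundary lines. On the first line, at least $|u|-1$ lifts of $\eta$ start between their endpoints. These lifts end on pairwise different boundary lines, because no non-trivial deck transformation preserves two such lines. So all but one of them miss the second line, and must then cross the lift of $\alpha$ or of $\alpha_0$. Since the endpoints of both arcs lie on $G$, we get
\[
|u|\le2+\#(\alpha\cap\eta)+\#(\alpha_0\cap\eta)\le3\bigl(\#(\alpha\cap G)+\#(\alpha_0\cap G)\bigr).
\]
Summed over both ends of all arcs, this is at most $12L_1$. As $h_i\ge1$, it follows that $\sum|\theta_i|/h_i\le13L_1$. The unit cubes centred at the possible vectors $(\theta_i)$ lie in the set $\sum|\theta_i|/h_i\le13L_1+j/2$, whose volume is the stated bound.

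\medskip\noindent\emph{Step 3. Summation.}

There are at most $2^{3g}$ choices for the set $\{i:m_i>0\}$. For each of them, comparison with the volume of the simplex $\sum h_im_i\le L_1$ gives at most $L_1^j/(j!\prod h_i)$ vectors $(m_i)$. The weights $h_i$ cancel against those in Step~2. So each choice accounts for at most
\[
2^{D^3g}\,26^{d}\,\frac{(L_1+d)^d}{j!\,j!\,(d-2j)!}\le2^{D^3g}\,78^d\,\frac{(L_1+d)^d}{d!}
\]
classes. The proposition follows from $d!\ge(d/e)^d$ and $g\le d$.
\end{proof}

\begin{prop}\label{prop:frame}
There are absolute constants $D$ and $C$ with the following property. For every system $\Gamma$ in $\Sigma_g$ with $n=\crn(\Gamma)\ge1$, there are a hyperbolic metric with length function $\ell_0$, a $D$-frame, and simple representatives $c_\gamma$ such that
\[
\sum_{\gamma\in\Gamma}\bigl(\ell_0(c_\gamma)+\|c_\gamma\|\bigr)\le C\sqrt{gn}.
\]
\end{prop}

\begin{proof}
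Draw $\Gamma$ in minimal position without triple points. Thicken each $\gamma$ to an annulus $N_\gamma$, so that the annuli overlap in one square at each crossing. Choose a Riemannian metric on $\Sigma_g$ in which these are unit squares and each $N_\gamma$ is a flat cylinder of width 1. Make the parts outside the squares so short that $\sum\operatorname{area}(N_\gamma)\le3n$.

Let $\rho$ be any metric in this conformal class, viewed as a Borel density. The closed geodesics of the flat cylinder $N_\gamma$ have average $\rho$-length $\int_{N_\gamma}\rho\,dA$. Let $c_\gamma$ be one whose $\rho$-length is at most the average. No point lies in three annuli, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:lengtharea}
\sum_\gamma\ell_\rho(c_\gamma)\le\sqrt{6n\operatorname{area}(\rho)}.
\end{equation}

We now specify $\rho$. Let $\rho_0$ be the hyperbolic metric in the conformal class. Its primitive closed geodesics of length at most $\frac12$ are simple and disjoint; let $l_1,\dots,l_r$ be their lengths. For $1\le\lambda\le2$, let $A_i(\lambda)$ be the neighbourhood of the $i$-th one that is bounded by two equidistant curves of length $\lambda$. By the collar theorem \cite[Chapter~4]{Bus}, the $A_i(2)$ are disjoint annuli, and the injectivity radius outside the $A_i(1)$ is at least $\frac14$.

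The modulus of $A_i(\lambda)$ is $2\arccos(l_i/\lambda)/l_i$. Let $h_i^2\ge1$ be the modulus of $A_i(2)$. Let $\rho_i$ be the flat conformal metric on $A_i(2)$ with height $h_i$ and circumference $1/h_i$, extended by zero. It has area 1, and $A_i(1)$ has $\rho_i$-height at least $\frac23h_i$. Put $\rho=\rho_0+\sum\rho_i$. Then $\operatorname{area}(\rho)\le2(4\pi(g-1)+r)\le32g$. Fix the curves $c_\gamma$ as in \eqref{eq:lengtharea}. It remains to find a frame for which $\sum\|c_\gamma\|$ is at most a constant times $\sum\ell_\rho(c_\gamma)$.

Let $\varepsilon=\frac1{100}$. Take a maximal $\varepsilon$-separated set of points $z_\nu$ in the hyperbolic surface minus the interiors of the $A_i(1)$. There are $O(g)$ such points, and the balls $B(z_\nu,10\varepsilon)$ have bounded overlap. Choose the following independently and uniformly at random: radii $r_\nu\in(\varepsilon,2\varepsilon)$, numbers $\lambda_i\in(1,2)$, and a $\rho_i$-vertical segment across each $A_i(2)$. Put $A_i=A_i(\lambda_i)$, and let $\beta_i$ be the part of the vertical segment in $A_i$. Let $G$ be the union of $\partial S$ and the parts in $S$ of the circles $\partial B(z_\nu,r_\nu)$. Its vertices are the intersection points and the ends of the seams. Almost surely, everything is in general position.

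The open discs $B(z_\nu,r_\nu)$ cover $S$, and none contains another. So each face of $G$ lies in one of them. If a face were not simply connected, it would surround a component of $G$ inside that disc. Such a component cannot contain a circle of $\partial S$, since those are essential. It would therefore contain a whole circle $\partial B(z_\mu,r_\mu)$, giving nested discs. Thus all faces are polygons.

Each disc, and each circle of $\partial S$, meets boundedly many of the circles used to define $G$. Any two of these circles meet in boundedly many points, because their lifts to the hyperbolic plane meet at most twice. So we have a $D$-frame for an absolute constant $D$.

Finally, let $c$ be one of the $c_\gamma$. By the coarea formula, the expected number of intersections of $c$
\begin{itemize}
\item with $\partial B(z_\nu,r_\nu)$ is at most $\varepsilon^{-1}\ell_0(c\cap B(z_\nu,2\varepsilon))$,
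\item with $\partial A_i$ is at most $2\ell_0(c\cap A_i(2))$,
\item with $\beta_i$ is at most $h_i\ell_{\rho_i}(c)$.
\end{itemize}
Also $h_im_i\le\frac32\ell_{\rho_i}(c)$. Hence the expectation of $\|c\|$ is at most an absolute constant times $\ell_\rho(c)$. Choose an outcome for which $\sum\|c_\gamma\|$ is at most its expectation, and apply \eqref{eq:lengtharea}.
\end{proof}

\section{Order of growth}\label{sec:growth}

In this section $k\ge4g-3$, and we write
\[
u=k/g\ge\tfrac52,\qquad y=u^{1/d}-1 .
\]
The letters $c,C$ denote positive absolute constants, which may change from line to line. We shall use
\begin{equation}\label{eq:y}
\frac{\log u}{d}\le y\le u^{1/d}\,\frac{\log u}{d}.
\end{equation}

\begin{prop}\label{prop:lower}
We have $\crn(k;g)\ge c\,gk^2y^2$.
\end{prop}

\begin{proof}
Let $n$ be the crossing number of a minimal system; note that $n\ge1$. Put $L=2C\sqrt{gn}/k$, with $C$ as in Proposition~\ref{prop:frame}. At least $k/2\ge u$ of the curves satisfy $\ell_0(c_\gamma)+\|c_\gamma\|\le L$. It suffices to show that $L\ge c\,gy$.

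Proposition~\ref{prop:count} gives $u^{1/d}\le C_1(1+L/g)$ for an absolute constant $C_1$. If $u^{1/d}\ge2C_1$, then $L/g\ge u^{1/d}/(2C_1)\ge y/(2C_1)$, as required.

Otherwise $gy\le C\log u$ by \eqref{eq:y}, and we argue as in \cite{HP}. By \cite[Lemma~6.6.4]{Bus}, there are at most $(g-1)e^{L+6}$ closed geodesics of length at most $L$ that are not iterates of geodesics of length at most $2\operatorname{arcsinh}1$. At most $3g-3$ simple closed geodesics are that short. Hence $k/2\le2ge^{L+6}$, and so $L\ge\log u-8$. This suffices if $\log u\ge16$.

If $\log u<16$, then $y\le C/g$. No $3g-2$ of the curves are pairwise disjoint, so Turán's theorem gives directly
\[
n\ge\frac{k(k-3g+3)}{6g-6}\ge\frac{k^2}{24g}\ge c\,gk^2y^2 .\qedhere
\]
\end{proof}

The upper bound comes from Dehn twists.

\begin{lem}\label{lem:twists}
For $g\ge2$ and $M\ge1$, there is a system of $M^{3g-3}$ curves in $\Sigma_g$ that meet pairwise at most $(12g-12)(M-1)$ times.
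\end{lem}

\begin{proof}
Fix a pants decomposition. In each pair of pants, draw three disjoint arcs joining the three pairs of cuffs. Connect their ends by two strands across each pants curve. If the resulting multicurve is disconnected, then at some pants curve the two strands belong to different components. A half twist there merges these components. Repeating this, we obtain a single curve $\gamma$ that crosses each pants curve twice.

Apply to $\gamma$ all products of Dehn twists about the pants curves with exponents $0\le n_i<M$. The images have different Dehn--Thurston coordinates \cite{PH}, so they are pairwise non-isotopic. Two of them can be drawn disjointly outside the twisting annuli, and with $4|n_i-n_i'|$ crossings in the $i$-th annulus.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\crn(k;g)\le C\,gk^2y^2$.
\end{prop}

\begin{proof}
If $u>2^{g-1}$, apply Lemma~\ref{lem:twists} with $M=\lceil k^{2/d}\rceil$. This gives $\crn(k;g)\le6gk^2k^{2/d}$. Here $u^{1/d}\ge2^{1/6}$, so $k^{1/d}\le2u^{1/d}\le Cy$.

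If $u\le2^{g-1}$, we spread the curves over small subsurfaces, as in \cite{HP,BJP}. Put $h=\lceil\log_2u\rceil+1$ and $q=\lfloor g/h\rfloor$. Then $3\le h\le g$ and $q\ge g/(2h)$. Hence $k/q\le2hu\le2^{3h-3}$.

The surface $\Sigma_g$ contains $q$ disjoint copies of $\Sigma_h$ minus a disc. In each copy, place at most $\lceil k/q\rceil$ curves from Lemma~\ref{lem:twists} with $M=2$, using $k$ curves in all. Collapsing the complement of one copy at a time shows that they are essential and pairwise non-homotopic. Therefore
\[
\crn(k;g)\le q\binom{\lceil k/q\rceil}2\,12h\le\frac{24h^2k^2}{g}\le C\,\frac{k^2\log^2u}{g}\le C\,gk^2y^2,
\]
where the last step uses \eqref{eq:y}.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} prove Theorem~\ref{thm:growth}. Its second formulation follows from \eqref{eq:y} when $u\le2^g$, and from $y\le k^{1/d}\le Cy$ when $u\ge2^g$.

\begin{cor}\label{cor:systems}\leavevmode
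\begin{enumerate}[label=(\roman*)]
\item Let $\mathcal S(L)$ be the set of simple closed geodesics of length at most $L$ on a fixed closed hyperbolic surface of genus $g$. Then
\[
\lim_{L\to\infty}\frac{\log\crn(\mathcal S(L))}{\log\#\mathcal S(L)}=2+\frac1{3g-3}.
\]
\item For $K\ge g\ge2$, the largest size $N$ of a system in $\Sigma_g$ whose curves meet pairwise at most $K$ times satisfies
\[
\left(\frac K{12g}\right)^{3g-3}\le N\le\left(\frac{CK}g\right)^{3g-3}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
(i) The lower bound is Theorem~\ref{thm:growth}. The upper bound is the argument of \cite{J}: two geodesics in $\mathcal S(L)$ meet $O(L^2)$ times, and $\#\mathcal S(L)$ has order $L^{6g-6}$ by \cite{Mir}.

(ii) The lower bound is Lemma~\ref{lem:twists}. For the upper bound we may assume $N\ge4g-3$. Since $\crn(N;g)\le KN^2/2$, Theorem~\ref{thm:growth} gives $(N/g)^{1/d}\le1+C\sqrt{K/g}$. Now use $K\ge g$ and $g\le2^{3g-3}$.
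\end{proof}

\section{Outlook}

Theorem~\ref{thm:growth} fixes the order of $\crn(k;g)$ but not a leading constant. Two very different families attain this order: the short geodesics of a fixed hyperbolic surface, and the twists of a single curve. We do not know which does better, nor the answer to the following question.

\begin{ques}
For fixed $g$, does $\crn(k;g)\big/k^{2+\frac1{3g-3}}$ converge as $k\to\infty$?
\end{ques}

In genus 2, exact values beyond $k=24$ remain open. Uniqueness fails at $k=16$, but it may return for especially symmetric systems.

\begin{ques}
Is the double hexagon with all its diagonals the only minimal system of 24 curves in $\Sigma_2$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{ADFLS} B.~M. Ábrego, J. Dandurand, S. Fernández-Merchant, E. Lagoda, Y. Sapozhnikov, \emph{Book crossing numbers of the complete graph and small local convex crossing numbers}, arXiv:1607.00131.

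\bibitem{BJK} S. Baader, J. Jörg, D. Kosanović, \emph{Sparse curve systems have intermediate growth type}, arXiv:2510.14429.

\bibitem{BJP} S. Baader, J. Jörg, H. Parlier, \emph{The crossing number of polynomial curve systems}, Groups Geom. Dyn. (2026), doi:10.4171/GGD/1001.

\bibitem{Baik} H. Baik, \emph{Optimizing the upper-bound constant for the crossing number of polynomial curve systems}, arXiv:2602.02144.

\bibitem{BH} J. Birman, H. Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. 97 (1973), 424--439.

\bibitem{BK} A. Büngener, M. Kaufmann, \emph{Improving the crossing lemma by characterizing dense 2-planar and 3-planar graphs}, arXiv:2409.01733.

\bibitem{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkhäuser, 1992.

\bibitem{HS} A. Haas, P. Susskind, \emph{The geometry of the hyperelliptic involution in genus two}, Proc. Amer. Math. Soc. 105 (1989), 159--165.

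\bibitem{HP} A. Hubard, H. Parlier, \emph{Crossing number inequalities for curves on surfaces}, arXiv:2504.00916.

\bibitem{J} J. Jörg, \emph{Crossing number of curves on surfaces}, arXiv:2403.05148.

\bibitem{MRT} J. Malestein, I. Rivin, L. Theran, \emph{Topological designs}, Geom. Dedicata 168 (2014), 221--233.

\bibitem{Min} Y. Minsky, \emph{Extremal length estimates and product regions in Teichmüller space}, Duke Math. J. 83 (1996), 249--286.

\bibitem{Mir} M. Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. 168 (2008), 97--125.

\bibitem{PRTT} J. Pach, R. Radoičić, G. Tardos, G. Tóth, \emph{Improving the crossing lemma by finding more crossings in sparse graphs}, Discrete Comput. Geom. 36 (2006), 527--552.

\bibitem{PT} J. Pach, G. Tóth, \emph{Graphs drawn with few crossings per edge}, Combinatorica 17 (1997), 427--439.

\bibitem{PH} R. Penner, J. Harer, \emph{Combinatorics of train tracks}, Princeton University Press, 1992.

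\end{thebibliography}

\end{document}
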